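\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem*{thsupp}{Theorem \ref{supp}}
\newtheorem*{thlim}{Theorem \ref{lim}}
\newtheorem*{thext}{Theorem \ref{ext}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cExt}{\mathcal Ext}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dm}{D_{\max}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\BN}{BN}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The torsion of the first direct image]{A short proof of Teleman's theorems on the torsion of the first direct image}
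\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:M\to B$ be a proper holomorphic map and $\cE$ a $B$-flat coherent sheaf on $M$. We give short proofs of Teleman's three theorems on $\Tors(R^1\pi_*(\cE))$, which determine its support and describe it as an inductive limit and as an $\cExt^1$ sheaf. The first two follow from a formula for the annihilator of the torsion, which is checked over a discrete valuation ring. The isomorphism in the third is obtained by applying a connecting morphism to an identity map.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\pi:M\to B$ be a proper holomorphic map between complex spaces, and let $\cE$ be a $B$-flat coherent sheaf on $M$. These assumptions hold throughout the article. The main example is a holomorphic bundle on the total space of a proper submersion. How is the torsion of $R^1\pi_*(\cE)$ related to the sections of $\cE$ along the fibers $M_x$, and in particular to the Brill-Noether locus
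$$\BN_\pi(\cE):=\{x\in B\ |\ H^0(M_x,\cE|_{M_x})\ne0\}\ ?$$
Teleman answered this question with three results: Theorems 1.3, 2.5 and 3.5 of \cite{Te}. We give a simpler proof of all three. The first one locates the torsion.

\begin{thsupp}
If $B$ is smooth and $\pi_*(\cE)=0$, the support of $\Tors(R^1\pi_*(\cE))$ is the largest analytic subset of pure codimension 1 of $B$ which lies in $\BN_\pi(\cE)$.
\end{thsupp}

The second one recovers the torsion from the sheaves
$$R^\pi_D:=\pi_*(\cE\otimes\pi^*\cO_D(D))\ ,$$
where $D\geq0$ runs through the effective divisors of $B$. When $\pi$ is a submersion, $R^\pi_D=\pi_*(\cE_\cD(\cD))$ with $\cD:=\pi^{-1}(D)$.

\begin{thlim}
If $B$ is smooth and $\pi_*(\cE)=0$, there are canonical isomorphisms
$$\varinjlim_{|D|\subset\BN_\pi(\cE)}R^\pi_D\ \xrightarrow{\ \simeq\ }\ \varinjlim_D R^\pi_D\ \xrightarrow{\ \simeq\ }\ \Tors(R^1\pi_*(\cE))\ .$$
\end{thlim}

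The third one is formulated in terms of the coherent sheaf $\cT$ on $B$ which represents the functor $\cA\mapsto\pi_*(\cE\otimes\pi^*\cA)$; see Proposition \ref{rep}.

\begin{thext}
\begin{enumerate}[(i)]
\item If $B$ is reduced, there is a canonical isomorphism
$$\theta:\cExt^1(\cT,\cO_B)\xrightarrow{\ \simeq\ }\Tors(R^1\pi_*(\cE))\ .$$
\item If $B$ is smooth and $\pi_*(\cE)=0$, then $\cT$ is a torsion sheaf. For the largest divisor $D=\Dm$ contained in the subspace defined by $\Ann(\cT)$, there are canonical isomorphisms
$$\cHom(\cT|_D,\cO_D(D))\xrightarrow{\ \simeq\ }\cHom(\cT,\cO_D(D))\xrightarrow{\ \simeq\ }\cExt^1(\cT,\cO_B)\ .$$
\end{enumerate}
\end{thext}

In \cite{Te} the first two theorems are stated for bundles and submersions, and the third for bases whose local rings are integral domains. Part (ii) is printed there with $\cO_D$ in place of $\cO_D(D)$. The two versions agree on any open set on which an equation of $D$ has been chosen. Globally the twist is necessary, as we show in section \ref{example}.

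The proofs in \cite{Te} are three different arguments. The support is found by restricting $\cE$ over a reduced hypersurface and applying Grauert's theorems to the restricted family. The inductive limit requires an induction on the components of a divisor, and then a passage from local divisors to global ones. For the third theorem both sides are written as inductive limits of quotients of $\Hom$ modules, and the transition maps are compared.

We replace these arguments by two observations. The first is the formula
\begin{equation}\label{annintro}
\Ann\big(\Tors(R^1\pi_*(\cE))\big)=\cO_B(-\Dm)\ ,
\end{equation}
valid when $B$ is smooth and $\pi_*(\cE)=0$. It gives the support at once, and it shows that the inductive system becomes constant exactly at $\Dm$. The second is that $\theta$ can be written down directly. An extension of $\cT$ by $\cO_B$ has a connecting morphism $\cHom(\cT,\cT)\to R^1\pi_*(\cE)$, and we evaluate it on $\id_\cT$. The only non-formal fact about direct images that we use is the existence of $\cT$. This fact concerns degree 0 alone, and is already needed to state the third theorem.

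The idea of studying the torsion by means of $\cT$, $\Dm$ and the exact sequence of a divisor is Teleman's, and the inclusion $\supset$ in (\ref{annintro}) is implicit in \cite[Lemma 3.2]{Te}. No result of \cite{Te} is used below. The map $\theta$ is an instance of the classical comparison map from $\Ext^1(T,-)$ to the degree 1 term of a $\delta$-functor beginning with $\Hom(T,-)$; see \cite[Ch.~III]{CE}. Locally, Theorem \ref{ext} (i) is a form of the Auslander--Bridger description of the torsion of a module as $\Ext^1$ of its transpose \cite{AB}. Recently Feng, Li and Rao \cite[Theorem 1.3]{FLR} used regular sequences to extend Teleman's criterion for torsion freeness to higher direct images over Cohen--Macaulay bases. That statement does not describe the torsion when it is non-zero.

\section{The annihilator and the support of $\Tors(R^1\pi_*(\cE))$}\label{first}

For a coherent sheaf $\cA$ on an open set $U\subset B$ we write
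$$F^i(\cA):=R^i\pi_*(\cE\otimes\pi^*\cA)\ ,$$
where $\pi$ and $\cE$ are restricted to $\pi^{-1}(U)$. We put $\cR:=F^1(\cO_B)=R^1\pi_*(\cE)$. We will use the following standard result \cite[Ch.~III, Corollary 4.11]{BS}.

\begin{pr}\label{rep}
There are a coherent sheaf $\cT$ on $B$ and, for all coherent sheaves $\cA$ on open sets $U\subset B$, isomorphisms of $\cO_U$-modules
$$F^0(\cA)\simeq\cHom(\cT_U,\cA)\ ,$$
natural in $\cA$ and compatible with restriction.
\end{pr}

Concretely, $F^0(\cA)$ is locally the kernel of a holomorphic matrix acting on $\cA^{\oplus m}$, and $\cT$ is the cokernel of the transposed matrix. By Yoneda's lemma, $\cT$ together with these isomorphisms is unique up to a unique isomorphism.

Taking $\cA=\cO_B/\mathfrak m_x$ gives $H^0(M_x,\cE|_{M_x})=(\cT_x/\mathfrak m_x\cT_x)^*$. Hence, by Nakayama's lemma,
\begin{equation}\label{BN}
\BN_\pi(\cE)=\supp(\cT)=\hbox{the zero set of }\Ann(\cT)\ .
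\end{equation}
Since $\cE$ is flat over $B$, the functor $\cA\mapsto\cE\otimes\pi^*\cA$ is exact. Therefore an exact sequence of coherent sheaves
\begin{equation}\label{e}
e:\quad 0\to\cO_U\to\cN\to\cQ\to0
\end{equation}
gives an exact sequence of $\cO_U$-modules, natural in $e$,
\begin{equation}\label{les}
\cHom(\cT_U,\cN)\to\cHom(\cT_U,\cQ)\xrightarrow{\ \delta_e\ }\cR_U\to F^1(\cN)\ .
\end{equation}
Let $x\in B$ and $A:=\cO_{B,x}$. A non-zero-divisor $f\in A$ defines, on a small neighborhood $U$ of $x$, an exact sequence
$$e_f:\quad 0\to\cO_U\xrightarrow{\ f\ }\cO_U\to\cO_U/f\cO_U\to0\ .$$
For this sequence the stalk of (\ref{les}) at $x$ is
\begin{equation}\label{lesf}
\Hom(\cT_x,A)\to\Hom(\cT_x,A/fA)\xrightarrow{\ \delta_{e_f}\ }\cR_x\xrightarrow{\ f\ }\cR_x\ .
\end{equation}

\begin{lm}\label{gcd}
Let $A$ be a Noetherian factorial domain, $T$ a finitely generated torsion $A$-module, and $a$ a greatest common divisor of the elements of $\Ann(T)$. For every $f\in A\setminus\{0\}$, the annihilator of $H:=\Hom(T,A/fA)$ is $\gcd(a,f)A$.
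\end{lm}

\begin{proof}
Let $p\in A$ be a prime element, and let $V$ be the discrete valuation ring $A_{(p)}$. The $V$-module $T_{(p)}$ has annihilator $\Ann(T)V=aV$, and is a finite direct sum of cyclic modules $V/p^{n_i}V$. Hence
$$H_{(p)}=\Hom_V(T_{(p)},V/fV)\simeq\bigoplus_i V/(p^{n_i},f)V$$
has annihilator $(a,f)V=\gcd(a,f)V$.

Divisibility in $A$ can be tested one prime at a time. So $A/fA$ embeds in $\prod_p A_{(p)}/fA_{(p)}$, and therefore $H$ embeds in $\prod_p H_{(p)}$. Thus $b\in A$ kills $H$ if and only if it kills every $H_{(p)}$. This means that $\gcd(a,f)$ divides $b$ in every $A_{(p)}$, or equivalently in $A$.
\end{proof}

Suppose now that $B$ is smooth and $\pi_*(\cE)=0$. Then $A=\cO_{B,x}$ is factorial and $\Hom(\cT_x,A)=0$. A finitely generated module of positive rank has a non-zero linear form (take one over the field of fractions and clear denominators). Hence \emph{$\cT$ is a torsion sheaf}.

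Let $g_1,\dots,g_k$ generate the coherent ideal $\Ann(\cT)$ near $x$, and let $a\ne0$ be a greatest common divisor of their germs at $x$. The common zero set of the $g_i/a$ has codimension $\geq2$ near $x$, so $a$ is also a greatest common divisor at the nearby points. These functions $a$ are therefore local equations of an effective divisor $\Dm$ of $B$, possibly zero. It is the largest divisor whose ideal contains $\Ann(\cT)$.

\begin{pr}\label{ann}
Suppose that $B$ is smooth and $\pi_*(\cE)=0$, and let $a$ be an equation of $\Dm$ at $x$. Then $\Ann(\Tors(\cR_x))=a\,\cO_{B,x}$.
\end{pr}

\begin{proof}
The module $\Tors(\cR_x)$ is the union of the kernels of $f:\cR_x\to\cR_x$ for $f\ne0$. The first term of (\ref{lesf}) vanishes, so such a kernel is isomorphic to $\Hom(\cT_x,A/fA)$. By Lemma \ref{gcd} the annihilator of the union is
$$\bigcap_{f\ne0}\gcd(a,f)A=aA\ .$$
\end{proof}

\begin{thry}\label{supp}
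If $B$ is smooth and $\pi_*(\cE)=0$, the support of $\Tors(R^1\pi_*(\cE))$ is the largest analytic subset of pure codimension 1 of $B$ which lies in $\BN_\pi(\cE)$.
\end{thry}

\begin{proof}
By Proposition \ref{ann}, $\Tors(\cR_x)\ne0$ if and only if $a$ is not a unit, so the support is $|\Dm|$. Let $p\in\cO_{B,x}$ be prime. By (\ref{BN}) and the Nullstellensatz, the germ $\{p=0\}$ lies in $\BN_\pi(\cE)$ if and only if $p$ divides every element of $\Ann(\cT_x)$, that is, if and only if $p$ divides $a$. Hence the germ of $|\Dm|$ at $x$ is the union of all hypersurface germs at $x$ which lie in $\BN_\pi(\cE)$.
\end{proof}

\section{The inductive limit of the sheaves $R^\pi_D$}

Let $B$ be smooth. For an effective divisor $D$ of $B$ consider the exact sequence
$$e_D:\quad 0\to\cO_B\to\cO_B(D)\to\cO_D(D)\to0$$
and its connecting morphism
$$\psi_D:=\delta_{e_D}:\ R^\pi_D=\cHom(\cT,\cO_D(D))\to\cR\ .$$
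For $D'\leq D$, the inclusion $\cO_B(D')\subset\cO_B(D)$ defines a morphism $e_{D'}\to e_D$ which is the identity on $\cO_B$. It induces the transition map $R^\pi_{D'}\to R^\pi_D$. By naturality, the composition of this map with $\psi_D$ is $\psi_{D'}$.

\begin{thry}\label{lim}
If $B$ is smooth and $\pi_*(\cE)=0$, the morphisms $\psi_D$ induce isomorphisms
$$\varinjlim_{|D|\subset\BN_\pi(\cE)}R^\pi_D\ \xrightarrow{\ \simeq\ }\ \varinjlim_D R^\pi_D\ \xrightarrow{\ \simeq\ }\ \Tors(R^1\pi_*(\cE))\ .$$
More precisely, $\psi_D$ is an isomorphism onto $\Tors(R^1\pi_*(\cE))$ if and only if $D\geq\Dm$.
\end{thry}

\begin{proof}
A local equation $f$ of $D$ identifies $e_D$ with $e_f$. So by (\ref{lesf}), $\psi_D$ is injective and its image is the subsheaf of $\cR$ killed by $\cO_B(-D)$. By Proposition \ref{ann} this subsheaf equals $\Tors(\cR)$ exactly when $D\geq\Dm$. Both index sets are directed and contain $\Dm$, so both limits are attained at $\Dm$.
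\end{proof}

\section{$\Tors(R^1\pi_*(\cE))$ as a sheaf of extension classes}

On a reduced space, a germ of a section is called torsion if it is killed by a non-zero-divisor. Part (i) below uses only the sequences (\ref{les}) and (\ref{lesf}).

\begin{thry}\label{ext}
\begin{enumerate}[(i)]
\item If $B$ is reduced, the formula $\theta(e):=\delta_e(\id_\cT)$ defines an isomorphism
$$\theta:\cExt^1(\cT,\cO_B)\xrightarrow{\ \simeq\ }\Tors(R^1\pi_*(\cE))\ .$$
\item If $B$ is smooth and $\pi_*(\cE)=0$, then $\cT$ is a torsion sheaf, and for $D=\Dm$ there are canonical isomorphisms
$$\cHom(\cT|_D,\cO_D(D))\xrightarrow{\ \simeq\ }\cHom(\cT,\cO_D(D))\xrightarrow{\ \simeq\ }\cExt^1(\cT,\cO_B)\ .$$
\end{enumerate}
\end{thry}

\begin{proof}
(i) The sheaf $\cExt^1(\cT,\cO_B)$ is associated with the presheaf of classes of extensions $0\to\cO_U\to\cN\to\cT_U\to0$. In such an extension $\cN$ is coherent, so (\ref{les}) applies and the formula defines a map of sheaves $\theta:\cExt^1(\cT,\cO_B)\to\cR$.

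Let $e$ be any sequence (\ref{e}) and let $s:\cT_U\to\cQ$ be a morphism. The pull-back $s^*e$ is an extension of $\cT_U$ by $\cO_U$. It comes with a morphism to $e$ which is the identity on $\cO_U$ and is $s$ on the quotients. The naturality of (\ref{les}) gives
\begin{equation}\label{pull}
\theta(s^*e)=\delta_e(s)\ .
\end{equation}

\emph{$\theta$ is linear.} Both $s^*e$ and $\delta_e(s)$ are $\cO(U)$-linear in $s$. By (\ref{pull}) it suffices to note that any two classes $e_1$, $e_2$ are pull-backs of a single one, namely $(e_1,e_2)\in\Ext^1(\cT_U\oplus\cT_U,\cO_U)$.

\emph{$\theta$ is injective.} If the germ of $\delta_e(\id_\cT)$ at $x$ vanishes, then by (\ref{les}) the identity of $\cT$ lifts near $x$ to a morphism $\cT\to\cN$. So $e$ splits near $x$.

\emph{The image contains the torsion.} Let $\xi\in\cR_x$ be killed by a non-zero-divisor $f$. By (\ref{lesf}) we have $\xi=\delta_{e_f}(s)$ for a morphism $s:\cT_U\to\cO_U/f\cO_U$ defined near $x$. Hence $\xi=\theta(s^*e_f)$ by (\ref{pull}).

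\emph{The image is torsion.} The total ring of fractions $K$ of the reduced Noetherian ring $A=\cO_{B,x}$ is a finite product of fields. Since $\cT$ is coherent,
$$\cExt^1(\cT,\cO_B)_x\otimes_AK=\Ext^1_K(\cT_x\otimes_AK,K)=0\ .$$
So $\cExt^1(\cT,\cO_B)$ is a torsion sheaf, and so is its image.

\medskip
(ii) We saw in section \ref{first} that $\cT$ is a torsion sheaf. The first arrow is an isomorphism because a morphism from $\cT$ to an $\cO_D$-module factors uniquely through $\cT|_D=\cT\otimes\cO_D$. The second arrow is $s\mapsto s^*e_D$. By (\ref{pull}) it equals $\theta^{-1}\circ\psi_D$, which is an isomorphism by Theorem \ref{lim}.
\end{proof}

\section{An example}\label{example}

We show that $\cO_D(D)$ cannot be replaced by $\cO_D$ in Theorem \ref{ext} (ii), even for a bundle on a product. Let $\pi:M=\PP^2\times\PP^1\to B=\PP^2$ be the projection, and let $D\subset\PP^2$ be the line defined by a linear form $\sigma$. Fix a generator $\eta$ of $H^1(\PP^1,\cO(-2))$, and let
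$$0\to\cO_M(1,-2)\to\cE\to\cO_M\to0$$
be the extension with class $\sigma\otimes\eta\in H^1(M,\cO_M(1,-2))$. Tensoring with $\pi^*\cA$ and using the K\"unneth formula, we obtain the exact sequence
$$0\to F^0(\cA)\to\cA\xrightarrow{\ \sigma\ }\cA(1)\to F^1(\cA)\to0\ .$$
Therefore $\pi_*(\cE)=0$, $\cT=\cO_D$, $\Dm=D$ and $R^1\pi_*(\cE)=\cO_D(1)$. The torsion of $R^1\pi_*(\cE)$ is thus a line bundle of degree 1 on $D$, whereas $\cHom(\cT,\cO_D)=\cO_D$ has degree 0.

\end{document}
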